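\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gam{\gamma}
\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cex{C_{\mathrm{ex}}}
\newcommand\bex{B_{\mathrm{ex}}}
\newcommand\cT{\mathcal T}
\newcommand\cS{\mathcal S}
\newcommand\ft{\mathfrak t}
\newcommand\height{\operatorname{ht}}

\begin{document}

\title[Tail asymptotics for conditioned Galton--Watson trees]
{Precise logarithmic asymptotics for the right tails of functionals of
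conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fill and Janson found the logarithmic tail asymptotics of homogeneous
functionals of a Brownian excursion, which are limits of functionals of
conditioned Galton--Watson trees. We prove that the same asymptotics hold
for the finite trees throughout the moderate deviation range, assuming only
finite offspring variance. This follows from a large deviation principle for
the contour function. The principle holds in every stable domain of
attraction of index $\ga\in(1,2]$ and, for deviations of linear size, for
every critical offspring law. It also yields a large deviation principle for
the stable height process. We compute the tail constants for the height, the
total path length, the Wiener index and sums of powers of subtree sizes, and
so solve the two problems posed by Fill and Janson.
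\end{abstract}

\maketitle

\section{Introduction}

Many functionals of a large conditioned Galton--Watson tree converge in
distribution, after scaling, to a functional $X=\Phi(\bex)$ of a Brownian
excursion. Fill and Janson \cite[Theorem 2.1]{FJ} showed that if $\Phi$ is
continuous, nonnegative and positively homogeneous, then
$-\ln\P(X>x)\sim x^2/(2\gam^2)$, where $\gam$ solves a variational problem.
Their theorem concerns the limit only. They singled out the deviations of
the finite trees as the more interesting question \cite[Remark 1.1]{FJ}, and
they left the value of $\gam$ open in two examples.

Here we answer these questions. Suppose that the offspring variance is
finite, and let $X_n$ be $\Phi$ evaluated at the normalized contour function
of the tree with $n$ vertices. We prove that
\[
\P(X_n>x_n)=\exp\bigl[-(1+o(1))\,x_n^2/(2\gam^2)\bigr]
\quad\text{if } x_n\to\infty \text{ and } x_n=o(\sqrt n).
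\]
No higher moment is needed, and the range of $x_n$ is best possible. This is
a special case of a large deviation principle for the contour function,
which also covers offspring laws of infinite variance and deviations of
order $n$. As an application, the limit $\zeta$ of the Wiener index satisfies
$-\ln\P(\zeta>x)\sim15x^2$.

The proof counts the ways of cutting the tree into finitely many long spines
and the pieces that join them. One formula for the expected number of such
decompositions gives both the upper and the lower bound.

\begin{remark}
For finite trees, the closest earlier results concern the height. Flajolet,
Gao, Odlyzko and Richmond \cite{FGOR} obtained, under analytic assumptions on
the offspring generating function, sharp asymptotics for
$x_n=O(\sqrt{\ln n})$ and for heights proportional to $n$. Addario-Berry,
Devroye and Janson \cite{ADJ} proved sub-Gaussian bounds with unspecified
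constants under finite variance. Kortchemski \cite{Kort} proved bounds
$C\exp(-cx^{\gd})$, for each $\gd<\ga$, in the domain of attraction of an
$\ga$-stable law.

For the limit objects, the large deviation principle for $\bex$ is due to
Serlet \cite{Serlet}, and Le Gall \cite{LG} treats the Brownian tree in the
Gromov--Hausdorff topology. Duquesne and Wang \cite{DW} give full tail
expansions for the height and the diameter of stable trees. Dort, Goldschmidt
and Miermont \cite{DGM} extended the theorem of Fill and Janson to excursions
of stable L\'evy processes. For $\ga<2$ these are the limits of the
\L ukasiewicz paths, not of the contour functions, and their large deviations
have a different speed.
\end{remark}

\begin{remark}
One often studies the contour function by comparing it with the
\L ukasiewicz path, as Marckert and Mokkadem \cite{MM} do under an
exponential moment condition. Without that condition, a large upward jump of
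the path can be much more likely than the events studied here, so we do not
use this comparison. We do use the size-biased spine (see \cite{LPP}), the
passage from excursions to bridges by cyclic shifts (as in \cite{ADJ,Kort}),
and the contraction argument of \cite{FJ}. All our results are of logarithmic
order; we do not determine prefactors.
\end{remark}

The results are stated in Section~\ref{S:thm}. Section~\ref{S:gamma} solves
the variational problem for a class of additive functionals, and
Section~\ref{S:ex} gives examples. The theorems are proved in
Section~\ref{S:proof}.

\section{A general theorem}\label{S:thm}

\subsection{Some notation}

The offspring variable $\xi$ always satisfies $\E\xi=1$ and $\P(\xi=1)<1$.
Put
\[
p_k:=\P(\xi=k),\qquad \phi(y):=\E y^\xi,\qquad \psi(u):=\phi(1-u)-1+u .
\]
The function $\psi$ is convex and increasing on $[0,1]$, and
$\psi(0)=\psi'(0)=0$. For $\ga\in(1,2]$ we consider the condition
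\begin{itemize}
\item[(R$_\ga$)] $\psi$ is regularly varying at $0$ with index $\ga$.
\end{itemize}
This says that $\xi$ is in the domain of attraction of a stable law of index
$\ga$. If $\sigma^2:=\operatorname{Var}\xi<\infty$, then
$\psi(u)\sim\sigma^2u^2/2$ and (R$_2$) holds. We write $\gb:=\ga/(\ga-1)$.

Let $\cT$ be the Galton--Watson tree, and let $\cT_n$ be $\cT$ conditioned on
having $n$ vertices. Limits are taken as $n\to\infty$ through any sequence of
integers $n\equiv1\pmod d$, where $d:=\gcd\{k:p_k>0\}$.

Let $\cex$ be the space of continuous $f:[0,1]\to[0,\infty)$ with
$f(0)=f(1)=0$, with the supremum norm $\|f\|$. We write $\omega(f,\gd)$ for
the modulus of continuity, and set $\|f'\|_2:=\infty$ if $f$ is not
absolutely continuous. Add an edge below the root of $\cT_n$ and walk around
the tree from the foot of this edge, in $2n$ steps of duration $1/(2n)$. The
distance from the starting point is the \emph{contour function}
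$C_n\in\cex$. (The extra edge changes $C_n$ by at most $2$.)

Let $y(\gl):=\E e^{-\gl|\cT|}$. For $\gl,\mu\ge0$ define
\[
\gL_\ga(\gl,\mu):=\frac{\gl-\mu}{\gl^{1/\ga}-\mu^{1/\ga}},
\qquad
\gL_\xi(\gl,\mu):=\frac{\gl+\mu}2
 -\ln\frac{\phi(y(\gl))-\phi(y(\mu))}{y(\gl)-y(\mu)},
\]
extended to $\gl=\mu$ by continuity. Both functions are symmetric and
concave (Lemma~\ref{L:basic}). We treat two regimes, moderate and linear.
Each has a height scale $h=h_n$, a speed $s=s_n$ and a function $\gL$.
\begin{itemize}
\item[(M)] (R$_\ga$) holds, $h=o(n)$, $s\sim n\psi(h/n)\to\infty$, and
$\gL=\gL_\ga$.
\item[(L)] $\xi$ is arbitrary, $h=s=n$, and $\gL=\gL_\xi$.
\end{itemize}
Under (R$_\ga$), the typical height of $\cT_n$ is the scale $h$ at which
$n\psi(h/n)$ is of order $1$. So (M) and (L) together cover all larger scales.

For $\ell,a,b>0$ let
\begin{equation}\label{J}
J(\ell,a,b):=\sup_{\gl,\mu\ge0}\bigl[\ell\gL(\gl,\mu)-a\gl-b\mu\bigr].
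\end{equation}
A \emph{band} of $f\in\cex$ is a quadruple $t_1<t_2\le t_3<t_4$ such that
\[
f(t_1)=f(t_4)=\min_{[t_1,t_4]}f\;<\;f(t_2)=f(t_3)=\min_{[t_2,t_3]}f .
\]
It has height $\ell=f(t_2)-f(t_1)$, widths $a=t_2-t_1$ and $b=t_4-t_3$, and
support $(t_1,t_2)\cup(t_3,t_4)$. The rate function is
\begin{equation}\label{I}
I(f):=\sup\sum_e J(\ell_e,a_e,b_e),
\end{equation}
where the supremum is over finite families of bands $e$ of $f$ with disjoint
supports. We write $I_\ga$ for $I$ when $\gL=\gL_\ga$.

Finally, take a finite plane tree $\ft$ whose edges carry positive labels
$(\ell_e,a_e,b_e)$ with $\sum_e(a_e+b_e)=1$. Walk around $\ft$, going up the
edge $e$ by $\ell_e$ in time $a_e$ and later down it in time $b_e$, each at
constant speed. We call the resulting $g\in\cex$ a \emph{polygon}, and put
$J(g):=\sum_eJ(\ell_e,a_e,b_e)$.

\subsection{The main result}

\begin{theorem}\label{T1}
In both regimes, $C_n/h$ satisfies the large deviation principle (LDP) in
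$\cex$ with speed $s$ and good rate function $I$. That is, $I$ has compact
level sets, and for every Borel set $\mathcal A$,
\[
-\inf_{\mathcal A^\circ}I\le\liminf\frac{\ln\P(C_n/h\in\mathcal A)}s
\le\limsup\frac{\ln\P(C_n/h\in\mathcal A)}s\le-\inf_{\overline{\mathcal A}}I.
\]
Moreover, $I(g)=J(g)$ for every polygon $g$.
\end{theorem}

Call $\Phi:\cex\to[0,\infty)$ \emph{admissible} if it is continuous, not
identically $0$, and satisfies $\Phi(tf)=t\Phi(f)$ for $t\ge0$. These are the
hypotheses of \cite[Theorem 2.1]{FJ}. Put
\[
\gam_\ga:=\max\{\Phi(f):I_\ga(f)\le1\}.
\]

\begin{theorem}\label{T2}
Let $\Phi$ be admissible. Then $0<\gam_\ga<\infty$, and in regime \textup{(M)},
\begin{align}
-\ln\P\bigl(\Phi(C_n)>h\bigr)&\sim\gam_\ga^{-\ga}\,n\psi(h/n),\label{a}\\
\ln\E e^{s\Phi(C_n)/h}&\sim(\ga-1)(\gam_\ga/\ga)^{\gb}\,s,\label{b}\\
\bigl(\E\Phi(C_n)^s\bigr)^{1/s}&\sim\gam_\ga(\ga e)^{-1/\ga}\,h.\label{c}
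\end{align}
\end{theorem}

By Lemma~\ref{L:poly} below, $I_2(f)=\frac14\|f'\|_2^2$. Hence
$\gam_2=2\gam$, where
\[
\gam:=\max\{\Phi(f):f\in\cex,\ \|f'\|_2\le1\}
\]
is the constant of Fill and Janson. Taking $h=2x\sqrt n/\sigma$ and $s=2x^2$
in Theorem~\ref{T2}, with $t=2x$ and $r=2x^2$, we obtain all three of their
asymptotic formulas for the finite trees.

\begin{corollary}\label{C1}
Suppose that $\sigma^2<\infty$, let $\Phi$ be admissible, and put
$X_n:=\sigma\Phi(C_n)/(2\sqrt n)$. Then, for $x$, $t$ and $r$ depending on $n$,
\begin{alignat*}{2}
-\ln\P(X_n>x)&\sim x^2/(2\gam^2)&\qquad&\text{if $x\to\infty$ and $x=o(\sqrt n)$},\\
\ln\E e^{tX_n}&\sim\gam^2t^2/2&&\text{if $t\to\infty$ and $t=o(\sqrt n)$},\\
(\E X_n^r)^{1/r}&\sim\gam\sqrt{r/e}&&\text{if $r\to\infty$ and $r=o(n)$}.
\end{alignat*}
\end{corollary}

\begin{remark}
The condition $x=o(\sqrt n)$ cannot be relaxed. For $x$ of order $\sqrt n$ we
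are in regime (L). There the contraction principle gives an LDP for
$\Phi(C_n)/n$ with rate function $z\mapsto\inf\{I(f):\Phi(f)=z\}$, which
depends on more than $\sigma^2$; see Example~\ref{E:height}.
\end{remark}

\subsection{An extension}

The limit variables are covered too. Let $H_\ga$ be the normalized excursion
of the height process with branching mechanism $\gl^\ga$. It codes the
$\ga$-stable tree, and $H_2=\sqrt2\,\bex$.

\begin{theorem}\label{T3}
Let $1<\ga\le2$. As $x\to\infty$, $H_\ga/x$ satisfies the LDP in $\cex$ with
speed $x^\ga$ and good rate function $I_\ga$. If $\Phi$ is admissible and
$X=\Phi(H_\ga)$, then, as $x,t,r\to\infty$,
\begin{gather*}
-\ln\P(X>x)\sim(x/\gam_\ga)^\ga,\qquad
\ln\E e^{tX}\sim(\ga-1)(\gam_\ga t/\ga)^\gb,\\
(\E X^r)^{1/r}\sim\gam_\ga\bigl(r/(\ga e)\bigr)^{1/\ga}.
\end{gather*}
\end{theorem}

The case $\ga=2$ is \cite[Theorem 2.1]{FJ}. For $\ga<2$ the function
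$\gL_\ga$ is not a sum of a function of $\gl$ and a function of $\mu$, so the
rate function couples the two sides of each branch of the tree.

\section{Finding $\gam$}\label{S:gamma}

The function $J$ is nonnegative, homogeneous of degree $1$, and nonincreasing
in $a$ and $b$. It is finite when $a/\ell$ and $b/\ell$ are large, because
$\gL$ lies below a tangent plane. Also,
\begin{equation}\label{diag}
J(\ell,a,b)\ge\sup_{\gl\ge0}\bigl[\ell\gL(\gl,\gl)-(a+b)\gl\bigr],
\end{equation}
with equality when $a=b$, by symmetry and concavity. The function $\gL_\ga$
is homogeneous of degree $1-1/\ga$. So for $\gL=\gL_\ga$, $J$ is always
finite and $I_\ga(tf)=t^\ga I_\ga(f)$. Since
$\gL_\ga(\gl,\gl)=\ga\gl^{1-1/\ga}$, the right side of \eqref{diag} then equals
\begin{equation}\label{diag2}
(\ga-1)^{\ga-1}\ell^\ga(a+b)^{1-\ga}.
\end{equation}

The first lemma reduces variational problems to polygons.

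\begin{lemma}\label{L:poly}
For every $f\in\cex$ there are polygons $g_j\to f$ with
$\limsup J(g_j)\le I(f)$. Moreover, $I_2(f)=\frac14\|f'\|_2^2$.
\end{lemma}

\begin{proof}
Take a partition of $[0,1]$ of mesh at most $\gd$, and add to it a minimum
point of $f$ in each of its intervals. On each new interval, $f$ attains its
minimum at an endpoint. Let $\mathcal R$ be the set of values of $f$ at the
partition points. In each interval $[t,t']$, and for each $r\in\mathcal R$
strictly between $f(t)$ and $f(t')$, add one more point: the last time at
which $f=r$ if $f(t)<f(t')$, and the first such time otherwise. The minimum
on each interval is still attained at an endpoint, and now the two endpoint
values are equal or consecutive in $\mathcal R$.

Interpolate linearly, and match each ascending interval with the next
interval that descends between the same two levels. Each matched pair is a
band of $f$, so the costs $J$ of the pairs sum to at most $I(f)$. Replace each
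horizontal piece, of length $w$ say, by a symmetric tent of height $\eps$.
Its cost $\eps J(1,w/(2\eps),w/(2\eps))$ tends to $0$ as $\eps\to0$. The
result is a polygon within $\omega(f,\gd)+\eps$ of $f$, which proves the
first claim.

Since $\gL_2=\sqrt\gl+\sqrt\mu$, for $\ga=2$ we have
$J(\ell,a,b)=\ell^2/(4a)+\ell^2/(4b)$. The Cauchy--Schwarz inequality gives
$I_2(f)\le\frac14\|f'\|_2^2$. Also $J(g)=\frac14\|g'\|_2^2$ for polygons, so
the reverse inequality follows from the first claim and the lower
semicontinuity of $f\mapsto\|f'\|_2$.
\end{proof}

The second lemma treats additive functionals. For a continuous $G\ge0$ on
$[0,1]$, let
\[
\Phi_G(f):=\int_0^\infty\sum_{U}G(|U|)\dd r,
\]
where $U$ runs over the components of $\{t:f(t)>r\}$ and $|U|$ is the length
of $U$. Such functionals are the limits of sums over subtrees; see
\cite{DDS}.

\begin{lemma}\label{L:add}
Let $\gL=\gL_\ga$. Suppose that $G$ is positive on $(0,1)$, and is either
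nondecreasing, or symmetric about $\frac12$ and nondecreasing on
$[0,\frac12]$. Then the supremum over all polygons satisfies
\begin{equation}\label{add}
\sup_g\frac{\Phi_G(g)}{J(g)^{1/\ga}}
=\Bigl(\frac1{\ga-1}\int_0^1G(x)^\gb\dd x\Bigr)^{1/\gb}.
\end{equation}
If $\Phi_G$ is admissible, this number is $\gam_\ga$.
\end{lemma}

\begin{proof}
Let $\Gamma(x):=\int_0^xG^\gb$. Among the subintervals of $[0,1]$ of a given
length, the one starting at $0$ minimizes the integral of $G^\gb$. Hence
$\Gamma(x+x')\ge\Gamma(x)+\Gamma(x')$ whenever $x+x'\le1$.

For an edge $e$ of a polygon $g$, let $w_e:=a_e+b_e$, and let $M_e$ be the
sum of $w_{e'}$ over all edges $e'$ in the subtree above $e$. The component
$U$ belonging to a point of $e$ has a length that runs linearly through
$[M_e,M_e+w_e]$. So $\Phi_G(g)=\sum_e\ell_e\bar G_e$, where $\bar G_e$ is the
mean of $G$ on this interval. By H\"older's and Jensen's inequalities,
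\[
\Phi_G(g)\le\Bigl(\sum_e\ell_e^\ga w_e^{1-\ga}\Bigr)^{1/\ga}
\Bigl(\sum_e\bigl[\Gamma(M_e+w_e)-\Gamma(M_e)\bigr]\Bigr)^{1/\gb}.
\]
The first sum is at most $(\ga-1)^{1-\ga}J(g)$, by \eqref{diag} and
\eqref{diag2}. Superadditivity of $\Gamma$, applied at each vertex to the
edges going up from it, gives
$\sum_e\Gamma(M_e+w_e)\le\Gamma(1)+\sum_e\Gamma(M_e)$. So the second sum is at
most $\Gamma(1)$, and ``$\le$'' holds in \eqref{add}.

Conversely, let $\ft$ be a path with $K$ edges, with $a_e=b_e=1/(2K)$ and
$\ell_e=\bar G_e^{\gb-1}/K$. Then $\Phi_G(g)=Q$ and $J(g)=(\ga-1)^{\ga-1}Q$,
where $Q:=\sum_e\bar G_e^\gb/K\to\Gamma(1)$ as $K\to\infty$. This proves
\eqref{add}. The last statement follows from Lemma~\ref{L:poly} and the
identity $I(g)=J(g)$ in Theorem~\ref{T1}.
\end{proof}

\section{Applications}\label{S:ex}

Let $n_v$ be the size of the subtree of $\cT_n$ rooted at $v$. The edge below
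$v$ contributes to $\Phi_G(C_n)$ the mean of $G$ over $[(n_v-1)/n,n_v/n]$.
Hence, for Lipschitz $G$,
\[
\sum_vG(n_v/n)=\Phi_G(C_n)+O(1).
\]
Bounded errors do not affect \eqref{a}, since $h\to\infty$. We state only the
tail asymptotics; the other formulas follow from the value of $\gam_\ga$.

\begin{example}[Height]\label{E:height}
Let $\Phi(f)=\max f$, so that $\height(\cT_n)=\Phi(C_n)-1$. A function with
$\max f\ge z$ has a band of height $z$. By \eqref{diag}, the symmetric tent
is therefore optimal, and
\[
\min\{I(f):\max f\ge z\}=\sup_{\gl\ge0}\bigl[z\gL(\gl,\gl)-\gl\bigr].
\]
In regime (M), \eqref{diag2} gives
\[
-\ln\P\bigl(\height(\cT_n)>h\bigr)\sim(\ga-1)^{\ga-1}\,n\psi(h/n).
\]
In regime (L), substitute $\gl=\ln(\phi(y)/y)$. If $k_0$ is the least $k\ge1$
with $p_k>0$, we find for $0<z<1/k_0$ that
\[
-\frac1n\ln\P\bigl(\height(\cT_n)>zn\bigr)\to
\sup_{0<y\le1}\Bigl[(1-z)\ln\frac y{\phi(y)}-z\ln\phi'(y)\Bigr].
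\]
Here we used that the right side is finite and convex, hence continuous, on
$(0,1/k_0)$. For Poisson offspring it equals $z+(1-z)\ln(1-z)$, which exceeds
the Gaussian value $z^2/2$.
\end{example}

\begin{example}[Total path length and powers of subtree sizes]\label{E:power}
Let $G(x)=x^\nu$ with $\nu\ge1$. Then $\Phi_G(f)=\int_0^1f$ if $\nu=1$, and
\[
\Phi_G(f)=\nu(\nu-1)\iint_{t<t'}(t'-t)^{\nu-2}\min_{[t,t']}f\dd t\dd t'
\]
if $\nu>1$. So $\Phi_G$ is admissible. Lemma~\ref{L:add} gives, in regime (M),
\[
-\ln\P\Bigl(\sum_vn_v^\nu>n^\nu h\Bigr)
\sim\bigl((\nu+1)\ga-1\bigr)^{\ga-1}\,n\psi(h/n).
\]
The total path length is $P_n=\sum_vn_v-n$. If $\sigma^2<\infty$, we obtain
$-\ln\P(P_n>w)\sim\frac32\sigma^2w^2/n^3$ whenever $w/n^{3/2}\to\infty$ and
$w=o(n^2)$.
\end{example}

\begin{example}[Wiener index]\label{E:wiener}
The sum of the distances between all unordered pairs of vertices is
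$W_n=\sum_vn_v(n-n_v)$. Take $G(x)=x(1-x)$. Then $\Phi_G$ is the difference of
the functionals with $\nu=1$ and $\nu=2$ above, so it is admissible. By
Lemma~\ref{L:add}, in regime (M),
\[
-\ln\P(W_n>n^2h)\sim
\Bigl(\frac1{\ga-1}\int_0^1x^\gb(1-x)^\gb\dd x\Bigr)^{1-\ga}n\psi(h/n).
\]
For $\ga=2$ the constant is $30$. If $\sigma^2<\infty$, then
$-\ln\P(W_n>w)\sim15\sigma^2w^2/n^5$ whenever $w/n^{5/2}\to\infty$ and
$w=o(n^3)$.

The limit variable of \cite{Wiener} and \cite[Example 4.4]{FJ} is
$\zeta=2\Phi_G(\bex)$. Its constant is therefore
\[
\gam=1/\sqrt{30}.
\]
This solves the first problem in \cite{FJ}, where it was shown that
$1/\sqrt{30}\le\gam\le2/\sqrt{30}$.
\end{example}

\begin{example}[Small powers]
The second problem in \cite[Example 4.6]{FJ} asks for $\gam$ when
$\frac12<\nu<1$ and
\[
\Phi(f)=\nu\int_0^1\bigl[t^{\nu-1}+(1-t)^{\nu-1}\bigr]f(t)\dd t
+\nu(1-\nu)\iint_{t<t'}\frac{d_f(t,t')}{(t'-t)^{2-\nu}}\dd t\dd t',
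\]
where $d_f(t,t'):=f(t)+f(t')-2\min_{[t,t']}f$. It is shown there that
$-\ln\P(\Phi(\bex)>x)\sim x^2/(2\gam^2)$, and that
$1\le\gam\sqrt{2\nu+1}\le1.051$.

Now $f(t)$ is the integral over $r$ of the number of components $U$ of
$\{f>r\}$ that contain $t$. Similarly, $d_f(t,t')$ is the integral of the
number that contain exactly one of $t$ and $t'$. A component $(x,z)$
contributes $Z:=z^\nu-x^\nu+(1-x)^\nu-(1-z)^\nu$ to the first term, and
$2(z-x)^\nu-Z$ to the second. Hence $\Phi=\Phi_G$ with $G(x)=2x^\nu$. By
\eqref{add}, $\Phi(g)\le\|g'\|_2/\sqrt{2\nu+1}$ for every polygon $g$. Fatou's
lemma shows that $\Phi$ is lower semicontinuous, so Lemma~\ref{L:poly}
extends this inequality to all of $\cex$. Thus
\[
\gam=1/\sqrt{2\nu+1}.
\]
This $\Phi$ is not continuous on $\cex$, and in this example we make no claim
about the finite trees.
\end{example}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S:proof}

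Throughout, $u:=h/n$ and $f_n:=C_n/h$. We write $S_m:=\sum_{i\le m}(\xi_i-1)$,
where the $\xi_i$ are independent copies of $\xi$. The two regimes differ
only in the proof of Lemma~\ref{L:basic}. The deviations may grow arbitrarily
slowly, so powers of $n$ need not be $e^{o(s)}$, and we must keep track of
them exactly. We use four known results.

\begin{fact}[Cycle lemma; {\cite[Section 6.1]{Pitman}}]\label{F:cycle}
If a word of $m$ nonnegative integers has sum $m-1$, then exactly one of its
$m$ cyclic shifts is the depth-first outdegree sequence of a plane tree.
Hence $\P(|\cT|=n)=\P(S_n=-1)/n$, and a uniformly random cyclic shift of the
outdegree sequence of $\cT_n$ has the law of $(\xi_1,\dots,\xi_n)$ given
$S_n=-1$.
\end{fact}

\begin{fact}[Local limit theorem; {\cite[Theorem 4.2.1]{IL}}]\label{F:llt}
Assume \textup{(R$_\ga$)}, and define $c_m$ by $m\psi(1/c_m)=1$. Then
$c_m\P(S_m=j)-d\chi(j/c_m)\to0$, uniformly in $j\equiv-m\pmod d$. Here $\chi$
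is the stable density with Laplace transform $\exp(\gl^\ga)$; it is bounded
and continuous, and $\chi(0)>0$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}}]\label{F:ldp}
Suppose that $(f_n)$ is exponentially tight with speed $s$. Suppose also
that, for every $f$, the upper and lower limits in $n$ of
$s^{-1}\ln\P(\|f_n-f\|<\eta)$ both tend to $-I(f)$ as $\eta\to0$. Then
$(f_n)$ satisfies the LDP with good rate function $I$.
\end{fact}

\begin{fact}[Aldous \cite{Aldous}, Duquesne \cite{Duq}]\label{F:limit}
If \textup{(R$_\ga$)} holds and $d=1$, then $(c_n/n)C_n\to H_\ga$ in
distribution in $\cex$.
\end{fact}

\subsection{Spines}

A \emph{context} is a plane tree in which some leaves are marked as
\emph{holes}. Its \emph{size} is the number of its other vertices, and its
\emph{weight} is the product of $p_{\deg v}$ over those vertices, where
$\deg v$ is the outdegree. A context with $j$ holes and positive weight has
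size congruent to $1-j$ modulo $d$.

A \emph{spine of length $k$} is a context with a single hole, at depth $k$.
The spines of length $1$ have total weight $\sum_iip_i=1$. So the weights
define a probability law on the spines of length $k$, under which a spine is
a stack of $k$ independent spines of length $1$. In a random spine of length
$1$, let $L$ and $R$ be the total sizes of the trees to the left and to the
right of the hole. Summing over the degree of the root and the position of
the hole gives
\begin{equation}\label{step}
\E e^{-\gl(L+1/2)-\mu(R+1/2)}=e^{-\gL_\xi(\gl,\mu)} .
\end{equation}

When a spine of length $k$ occurs in $\cT_n$, the contour passes through it
twice. The first passage raises $C_n$ by $k$ and takes time
$A:=\sum_{i\le k}(L_i+\frac12)/n$. The second lowers $C_n$ by $k$ and takes
time $B:=\sum_{i\le k}(R_i+\frac12)/n$. The size of the spine is $n(A+B)$.
For a random spine of length $k$, \eqref{step} gives
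\begin{equation}\label{lap}
\E e^{-s(\gl A+\mu B)}=e^{-s(k/h)\gL_n(\gl,\mu)},\qquad
\gL_n(\gl,\mu):=\frac hs\gL_\xi\Bigl(\frac{\gl s}n,\frac{\mu s}n\Bigr).
\end{equation}

\begin{lemma}\label{L:basic}
In both regimes $h\to\infty$, and the following hold.
\begin{enumerate}
\item[(i)] Fix $\kappa>0$ and $j\in\mathbb Z$. Uniformly for
$\kappa n\le m\le n$, we have $\max_i\P(S_m=i)\le ue^{o(s)}$, and
$\P(S_m=j)=ue^{o(s)}$ if $m\equiv-j\pmod d$.
\item[(ii)] $\gL_n\to\gL$ pointwise, and $(1-y(\gl s/n))/u$ has a positive
limit for each $\gl>0$.
\item[(iii)] Let $q_k:=\P(\height(\cT)\ge k)$ and fix $\eta>0$. For large $n$,
$q_k\le u$ for all $k\ge\eta h$.
\item[(iv)] $\gL$ is concave and continuous on $[0,\infty)^2$, and
differentiable in the interior. As $\gl\to\infty$, $\gL(\gl,0)\to\infty$. For
each $\gl\ge0$, the right derivative of $\gL(\gl,\cdot)$ at $0$ is $+\infty$.
\end{enumerate}
\end{lemma}

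\begin{proof}
\emph{Regime} (L). Here $u=1$ and $\gL_n=\gL$, so (ii), (iii) and the first
part of (i) are trivial. The walk $S$ is irreducible on $\mathbb Z$, has
period $d$, and is recurrent because it is centred. Since $\P(S_m=0)$ is
supermultiplicative and not summable, $\P(S_m=0)^{1/m}\to1$ along multiples
of $d$. Irreducibility then gives (i) for each $j$. Part (iv) follows from
\eqref{step}; for the last claim, note that $\E[Re^{-\gl L}]=\infty$ because
$\E|\cT|=\infty$.

\emph{Regime} (M). We have $s/h\sim\psi(u)/u\to0$, so $h\to\infty$.

(i) The function $\psi(v)/v$ is increasing, and $\psi(u)/\psi(1/c_n)\sim s$.
Hence $1\le uc_n\le2s$ for large $n$, and $1\le c_n/c_m\le n/m$. So
$1/c_m=ue^{o(s)}$, and Fact~\ref{F:llt} applies.

(ii) Let $v_\gl:=1-y(\gl s/n)$. The equation $y(\gl)=e^{-\gl}\phi(y(\gl))$
gives, for $\gl>0$,
\[
\psi(v_\gl)=(e^{\gl s/n}-1)(1-v_\gl)\sim\gl s/n\sim\gl\psi(u).
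\]
By regular variation, $v_\gl/u\to\gl^{1/\ga}$. For $\gl\ne\mu$ we get
\[
\frac{\phi(1-v_\gl)-\phi(1-v_\mu)}{v_\mu-v_\gl}
=1-\frac{\psi(v_\gl)-\psi(v_\mu)}{v_\gl-v_\mu}
=1-(1+o(1))\frac sh\gL_\ga(\gl,\mu).
\]
The term $(\gl+\mu)/2$ in $\gL_\xi$ contributes $O(u)$ to $\gL_n$. So
$\gL_n\to\gL_\ga$ off the diagonal. Convergence on the diagonal follows,
since $\gL_n$ is increasing in each variable and $\gL_\ga$ is continuous.

(iii) We have $q_0=1$ and $q_{k+1}=q_k-\psi(q_k)$, so
$k\le\int_{q_k}^1\dd v/\psi(v)$. If $q_k>u$, Karamata's theorem yields
$k=O(u/\psi(u))=O(h/s)=o(h)$.

(iv) The function $\gL_\ga$ is concave by (ii), and it is continuous and
smooth in the interior because
\[
\gL_\ga(\gl,\mu)=\ga\int_0^1\bigl(t\gl^{1/\ga}+(1-t)\mu^{1/\ga}\bigr)^{\ga-1}\dd t .
\]
Finally, $\gL_\ga(0,\mu)=\mu^{1-1/\ga}$, and for $\gl>0$ we have
$\gL_\ga(\gl,\mu)-\gL_\ga(\gl,0)\sim\gl^{1-2/\ga}\mu^{1/\ga}$ as $\mu\to0$.
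\end{proof}

Let $\ft$ be a plane tree with $K$ edges. A \emph{decomposition} of a tree
$T$ along $\ft$ consists of a spine for each edge of $\ft$, and a context
with $\deg v$ holes, called a \emph{joint}, for each vertex $v$ of $\ft$. We
require that $T$ is obtained by grafting these pieces into one another's
holes according to $\ft$. The contour of $T$ then consists of $2K$ passages
through spines, alternating with $2K+1$ passages through joints.

\begin{lemma}\label{L:count}
Fix $\ft$ and $\kappa>0$. For each edge $e$, let $\cS_e$ be a set of spines
of a common length, with total weight $\pi_e$; these may depend on $n$. Let
$N$ be the number of decompositions of $\cT_n$ along $\ft$ in which the spine
of each $e$ is in $\cS_e$ and every joint has size at least $\kappa n$. Then
\[
\E N\le h^Ke^{o(s)}\prod_e\pi_e .
\]
The reverse inequality also holds if every choice of spines from the sets
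$\cS_e$ has total size at most $(1-2(K+1)\kappa)n$.
\end{lemma}

\begin{proof}
By Fact~\ref{F:cycle}, the contexts with $j$ holes and size $m$ have total
weight
\[
\frac1{m+j}\binom{m+j}j\P(S_m=j-1).
\]
By Lemma~\ref{L:basic}(i), this is $n^{j-1}ue^{o(s)}$, uniformly for
$\kappa n\le m\le n$ with $m\equiv1-j\pmod d$. Since $\sum_v(\deg v-1)=-1$,
the $K+1$ joints with given such sizes have total weight
$n^{-1}u^{K+1}e^{o(s)}$. Dividing by $\P(|\cT|=n)=n^{-1}ue^{o(s)}$ leaves
$u^Ke^{o(s)}$.

Once the spines are chosen, the total size of the joints is determined. So
there are at most $n^K$ choices for their sizes, and $n^Ku^K=h^K$. Under the
extra assumption there are at least $(\kappa n/(2d))^K$ choices. Indeed, give
each joint other than the root joint any size in $[\kappa n,2\kappa n]$ in its
residue class. The root joint then has size at least $\kappa n$, and this
size is in the correct class because $n\equiv1\pmod d$.
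\end{proof}

\subsection{Exponential tightness}

\begin{lemma}\label{L:tight}
Fix $\gl,\eta_0>0$ and $0<\gd\le\frac18$. Uniformly for $\eta\ge\eta_0$,
\[
\P\bigl(\omega(f_n,\gd)>\eta\bigr)\le
\exp\Bigl\{s\bigl[4\gl\gd-\tfrac14\eta\gL(\gl,0)+o(1)\bigr]\Bigr\}.
\]
\end{lemma}

\begin{proof}
The mirror image of $\cT_n$ has the same law as $\cT_n$. So it suffices to
bound the probability that $f_n$ increases by more than $\eta$ over some time
interval of length at most $\gd$. Let $k:=\lceil\eta h/3\rceil$. On this
event, for large $n$, there is a chain of $2k+1$ vertices, each the parent of
the next, within $2\gd n$ consecutive positions in depth-first order.

Let $m:=\lfloor4\gd n\rfloor$. Let $\mathcal E$ be the event that the first
$m$ letters of a word, read as the beginning of the outdegree sequence of a
forest, include a vertex of depth $2k$. Whether one position is an ancestor
of a later one depends only on the letters from the first position to the
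second. Hence, on the event above, at least $\gd n$ cyclic shifts of the
outdegree sequence of $\cT_n$ belong to $\mathcal E$. By Fact~\ref{F:cycle}
and Lemma~\ref{L:basic}(i), the probability in question is at most
\[
\gd^{-1}\P(\mathcal E)\,\frac{\max_i\P(S_{n-m}=i)}{\P(S_n=-1)}
\le e^{o(s)}\P(\mathcal E),
\]
where $\P(\mathcal E)$ refers to the independent letters $\xi_1,\xi_2,\dots$.

In the forest coded by these letters, let $D_i$ be the depth of the vertex
that has exactly $i$ vertices before it. On $\mathcal E$, one of the first
$m$ vertices has depth $k$ and is the root of a subtree of height at least
$k$. This subtree is independent of the preceding letters, so
$\P(\mathcal E)\le q_k\sum_{i<m}\P(D_i=k)$. A vertex of depth $k$ is preceded
by some complete trees, by its $k$ ancestors, and by the left side of a spine
of length $k$. With $\theta:=\gl s/n$, it follows that
\[
\sum_{i\ge0}e^{-\theta i}\P(D_i=k)
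=\frac{\bigl(\E e^{-\theta(L+1)}\bigr)^k}{1-y(\theta)}
\le\frac{e^{-s(k/h)\gL_n(\gl,0)}}{1-y(\theta)} .
\]
By Lemma~\ref{L:basic}(ii) and (iii), $q_k/(1-y(\theta))=O(1)$, and
$\gL_n(\gl,0)\ge\frac34\gL(\gl,0)$ for large $n$. Since
$\theta m\le4\gl\gd s$, the lemma follows.
\end{proof}

Recall that $\gL(\gl,0)\to\infty$. Taking $\gl$ large and $\gd\le1/\gl$, we
obtain
\begin{equation}\label{mod}
\lim_{\gd\to0}\limsup_n s^{-1}\ln\P\bigl(\omega(f_n,\gd)>\eta\bigr)=-\infty
\qquad(\eta>0).
\end{equation}
Also $\|f_n\|\le4\omega(f_n,\frac18)$. So for every $M$ there is an $M'$ such
that, for large $n$,
\begin{equation}\label{sup}
\P(\|f_n\|>x)\le e^{s(M'-Mx)}\qquad\text{for all }x\ge0 .
\end{equation}
Each $f_n$ is $(2n/h)$-Lipschitz. Given $M$, \eqref{mod} therefore lets us
choose $\gd_j>0$ with $\P(\omega(f_n,\gd_j)>1/j)\le e^{-s(M+j)}$ for all $n$
and $j$. By the Arzel\`a--Ascoli theorem, $(f_n)$ is exponentially tight.

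\subsection{The two local bounds}

\begin{lemma}\label{L:upper}
For every $f\in\cex$,
\[
\lim_{\eta\to0}\limsup_ns^{-1}\ln\P(\|f_n-f\|<\eta)\le-I(f).
\]
\end{lemma}

\begin{proof}
Fix $K\ge1$ bands of $f$ with disjoint supports. Two of them cannot
interlace, because $t_2\le t_1'<t_2'\le t_3<t_4\le t_3'$ would give
\[
f(t_4)\ge f(t_2')>f(t_1')\ge f(t_2)>f(t_4).
\]
So any two are nested or side by side, and the bands are the edges of a plane
tree $\ft$. Let $0<\eta<\min_e\ell_e/4$, and choose $\kappa>0$ with
$\omega(f,\kappa)<\eta/2$. Put $k_e:=\lfloor(\ell_e-3\eta)h\rfloor$, and let
$\cS_e$ be the set of spines of length $k_e$ with $A\le a_e$ and $B\le b_e$.

Suppose that $\|f_n-f\|<\eta/2$. Consider a band $e=(t_1,t_2,t_3,t_4)$, and
let $r:=f(t_1)$. Then
\begin{alignat*}{2}
f_n&<r+\eta&\quad&\text{on }[t_1,t_1+\kappa]\cup[t_4-\kappa,t_4],\\
f_n&>r+\ell_e-\eta&&\text{on }[t_2-\kappa,t_3+\kappa].
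\end{alignat*}
Take any integer $i\in[(r+\eta)h,(r+2\eta)h]$. The components of $\{C_n>i\}$
and $\{C_n>i+k_e\}$ that contain $t_2$ code two nested subtrees, and their
difference is a spine of length $k_e$. The passages through this spine lie in
$[t_1+\kappa,t_2-\kappa]$ and $[t_3+\kappa,t_4-\kappa]$, so it belongs to
$\cS_e$.

Choosing one $i$ for each band gives a decomposition of $\cT_n$ along $\ft$.
Every passage through a joint takes time at least $\kappa$, so every joint
has size at least $\kappa n$. Thus $N\ge(\eta h/2)^K$ for large $n$. By
Markov's inequality and Lemma~\ref{L:count},
\[
\P(\|f_n-f\|<\eta/2)\le e^{o(s)}\prod_e\pi_e .
\]
For any $\gl_e,\mu_e\ge0$, \eqref{lap} and Lemma~\ref{L:basic}(ii) give
\[
\pi_e\le\exp\bigl\{-s\bigl[(\ell_e-3\eta)\gL(\gl_e,\mu_e)
-a_e\gl_e-b_e\mu_e+o(1)\bigr]\bigr\}.
\]
Let $n\to\infty$ and then $\eta\to0$. Finally, optimize over the $\gl_e$, the
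$\mu_e$ and the family of bands.
\end{proof}

\begin{lemma}\label{L:lower}
For every polygon $g$ and every $\eta>0$,
\[
\liminf_ns^{-1}\ln\P(\|f_n-g\|\le5\eta)\ge-J(g).
\]
\end{lemma}

\begin{proof}
We may assume that $M:=J(g)+1$ is finite. By \eqref{mod}, we can choose $\gd$
such that $\omega(g,\gd)\le\eta$ and, for large $n$,
\begin{equation}\label{bad1}
\P\bigl(\omega(f_n,\gd)>\eta\bigr)\le e^{-Ms}.
\end{equation}
Subdividing edges changes neither $g$ nor $J(g)$, so we may assume that all
$a_e,b_e\le\gd$. Let $K$ be the number of edges. Next choose
$\rho\in(0,\frac14)$ such that $8\rho\sum_e\ell_e\le\eta$ and, for large $n$,
\begin{equation}\label{bad2}
\P\bigl(\omega(f_n,3\rho)>\eta/(2K+1)\bigr)\le e^{-Ms}.
\end{equation}
Put $\theta:=1-2\rho$, $k_e:=\lfloor\theta^2\ell_eh\rfloor$ and
$\kappa:=\rho/(2K+2)$. Let $\cS_e$ be the set of spines of length $k_e$ for
which $A/a_e$ and $B/b_e$ lie in $[1-3\rho,1-\rho]$. Both parts of
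Lemma~\ref{L:count} then apply.

\emph{Step 1: the weight of $\cS_e$.} We drop the index $e$ and write
$J=J(\ell,a,b)$. The continuous function
\[
F(\gl,\mu):=\theta^2\ell\gL(\gl,\mu)-\theta(a\gl+b\mu)
\le J-\theta(1-\theta)(a\gl+b\mu)
\]
attains its maximum on $[0,\infty)^2$, and this maximum is at most $J$. By
Lemma~\ref{L:basic}(iv) and symmetry, a maximum point $(\gl,\mu)$ lies in the
interior. So $\theta^2\ell\,\nabla\gL(\gl,\mu)=\theta(a,b)$.

Tilt the law of the spine by a density proportional to
$e^{-s(\gl A+\mu B)}$. By \eqref{lap}, for small $\gl',\mu'$ of either sign,
the tilted expectation satisfies
\[
s^{-1}\ln\widetilde{\E}\,e^{-s(\gl'A+\mu'B)}\to
-\theta^2\ell\bigl[\gL(\gl+\gl',\mu+\mu')-\gL(\gl,\mu)\bigr].
\]
Chernoff's bound shows that $(A,B)\to\theta(a,b)$ in tilted probability.
Undoing the tilt on the event $|A-\theta a|,|B-\theta b|\le\eps$, we get, for
every small $\eps>0$,
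\[
\pi_e\ge\exp\bigl\{-s\bigl[F(\gl,\mu)+\eps(\gl+\mu)+o(1)\bigr]\bigr\}.
\]
Hence $\pi_e\ge e^{-s(J+o(1))}$, and Lemma~\ref{L:count} gives
\begin{equation}\label{EN}
\E N\ge h^Ke^{-s(J(g)+o(1))}.
\end{equation}

\emph{Step 2: existence of a decomposition.} The lengths of the spines are
fixed, so a decomposition is determined by the $K$ vertices that occupy the
holes of the spines. Each of these is the root of a subtree with at least
$\kappa n$ vertices. There are $h\|f_n\|$ generations, and each contains at
most $1/\kappa$ such vertices. Thus $N\le(h\|f_n\|/\kappa)^K$. By
\eqref{sup}, there is a constant $x$ with
$\E[\|f_n\|^K;\|f_n\|>x]\le e^{-Ms}$ for large $n$. Therefore
\[
\E N\le(h/\kappa)^K\bigl(x^K\P(N>0)+e^{-Ms}\bigr),
\]
and \eqref{EN} yields $\P(N>0)\ge e^{-s(J(g)+o(1))}$.

\emph{Step 3: the shape of the contour.} The events in \eqref{bad1} and
\eqref{bad2} are negligible in comparison. So it remains to show that
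$\|f_n-g\|\le5\eta$ when $N>0$ and neither of these events occurs.

Fix a decomposition counted by $N$. Let $\tau_i$ be the time at which the
$i$th passage through a spine ends, and let $t_i$ be the time at which the
$i$th linear piece of $g$ ends. The passages through spines are shorter than
the corresponding pieces of $g$ by at most $3\rho$ in total, and the passages
through joints last at most $3\rho$ in total. Hence $|\tau_i-t_i|\le3\rho$.
Each of the $2K+1$ passages through joints changes $f_n$ by at most
$\eta/(2K+1)$, and $\sum_e|\ell_e-k_e/h|\le\eta$ for large $n$. So
$|f_n(\tau_i)-g(t_i)|\le2\eta$, and then $|f_n(t_i)-g(t_i)|\le3\eta$. Every
point of $[0,1]$ is within $\gd$ of some $t_i$, so $\|f_n-g\|\le5\eta$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemmas~\ref{L:poly} and~\ref{L:lower},
\[
\liminf_ns^{-1}\ln\P(\|f_n-f\|<\eta)\ge-I(f)
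\]
for all $f\in\cex$ and $\eta>0$. With Lemma~\ref{L:upper} and exponential
tightness, Fact~\ref{F:ldp} gives the LDP. The edges of a polygon $g$ are
bands with disjoint supports, so $I(g)\ge J(g)$. Comparing
Lemmas~\ref{L:upper} and~\ref{L:lower} gives $I(g)\le J(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The set $\{I_\ga\le1\}$ is compact, so the maximum $\gam_\ga$ exists. It is
positive because polygons are dense and have finite rate. By the contraction
principle \cite[Theorem 4.2.1]{DZ} and homogeneity, $Y_n:=\Phi(f_n)$ satisfies
the LDP on $[0,\infty)$ with speed $s$ and rate function $(z/\gam_\ga)^\ga$.
This gives \eqref{a}.

Continuity at $0$ and homogeneity imply $\Phi(f)\le C\|f\|$ for some $C$. So
\eqref{sup} gives $\ln\E e^{2sY_n}=O(s)$, and Varadhan's lemma
\cite[Theorem 4.3.1]{DZ} applies to the functions $z$ and
$\ln\max(z,\eps)$. The first gives
\[
s^{-1}\ln\E e^{sY_n}\to\max_{z\ge0}\bigl[z-(z/\gam_\ga)^\ga\bigr]
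=(\ga-1)(\gam_\ga/\ga)^\gb,
\]
which is \eqref{b}. For the second, note that
$0\le\max(Y_n,\eps)^s-Y_n^s\le\eps^s$. Taking $\eps$ small, we get
\[
(\E Y_n^s)^{1/s}\to\max_{z\ge0}\,ze^{-(z/\gam_\ga)^\ga}
=\gam_\ga(\ga e)^{-1/\ga},
\]
which is \eqref{c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $\phi(y)=y+(1-y)^\ga/4$, so that $\psi(u)=u^\ga/4$ and $d=1$. Let
$x_j\to\infty$. By Fact~\ref{F:limit} and Skorokhod's representation, we can
choose a coupling and an increasing sequence $n_j$ such that
$x_j/c_{n_j}\to0$ and
\[
\P\bigl(\|(c_{n_j}/n_j)C_{n_j}-H_\ga\|>1\bigr)\le\exp(-jx_j^\ga).
\]
Along this sequence put $h:=x_jn_j/c_{n_j}$. Then $n_j\psi(h/n_j)=x_j^\ga$,
so we are in regime (M) with $s=x_j^\ga$. The sequences $C_{n_j}/h$ and
$H_\ga/x_j$ are exponentially equivalent, so they satisfy the same LDP
\cite[Theorem 4.2.13]{DZ}. Since $(x_j)$ was arbitrary, the LDP for $H_\ga/x$
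follows. The tail asymptotics follow by contraction, as above. They imply the
other two formulas by integration; see \cite[Theorem 4.5]{JC}.
\end{proof}

\end{document}
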